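\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{Extinction at criticality for a one-dimensional\\ branching random walk among moving catalysts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the branching random walk with catalysts of Kesten and Sidoravicius on $\Z$. The catalysts form a Poisson system of independent random walks. The particles move as random walks, die at a constant rate $\delta$, and split at a rate proportional to the number of catalysts at their site. We prove that the progeny of one particle survives with positive probability if and only if $\delta$ is strictly smaller than the quenched Lyapunov exponent of the associated parabolic Anderson model. In particular, the critical process dies out. At criticality, the probability of survival up to time $t$ decays faster than any power of $t$ in almost every environment, and its average over the environment is at most a negative power of $\log t$. The results hold for all positive values of the jump rates, the catalyst density and the branching coefficient.
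\end{abstract}

\noindent\emph{Keywords:} branching random walk, dynamic random environment, catalysts, critical extinction, parabolic Anderson model.

\noindent\emph{MSC:} 60J80, 60K37, 60K35.

\section{Introduction and main results}

We consider a continuous-time branching random walk (BRW) on $\Z$ which can reproduce only in the presence of catalysts. The catalysts are independent random walks in Poisson equilibrium, and the BRW does not affect them. Each particle of the BRW dies at rate $\delta$. In this paper, we determine exactly the values of $\delta$ for which the BRW can survive, and we bound the survival probability at the critical value.

The model was introduced by Shnerb et al.\ \cite{SLBS}, who observed that in dimensions one and two the population averaged over the catalysts grows without bound, however large $\delta$ is. Kesten and Sidoravicius \cite{KS} proved that there is nevertheless a phase transition. The natural candidate for the threshold is the exponential growth rate $\lambda$ of the mean population \emph{given} the catalysts and without deaths, which was studied in \cite{GHM,EHM}. First moments do not decide what happens at $\delta=\lambda$. In environments that are independent in time, the corresponding question was raised by Comets and Yoshida \cite{CY} and answered by Garet and Marchand \cite{GM} and by Gantert and Junk \cite{GJ}. Here the catalysts are conserved, and their time correlations decay only as $t^{-1/2}$. To the best of our knowledge, the critical case on $\Z$ has remained open.

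\subsection{The model}

Fix positive constants $\rho,D,\kappa,\beta$, and let $\delta\ge0$. All random walks below are simple, symmetric and in continuous time.

\medskip
\textbf{1. Catalysts.} Let $\nu$ be the sum over $x\in\Z$ of the laws of a random walk with jump rate $D$ started at $x$. Let $\omega$ be a Poisson process of trajectories $w:[0,\infty)\to\Z$ with intensity $\rho\nu$. We call $\omega$ the \emph{environment}, write $\PP$ and $\EE$ for its law and expectation, and set
\[
\eta(t,x)=\#\{w\in\omega:w(t)=x\}.
\]
The law of $\eta$ is invariant under shifts in space and time, under $x\mapsto-x$, and under time reversal on any bounded interval.

\medskip
\textbf{2. Branching random walk.} Given $\omega$, the particles behave independently of each other. A particle at site $x$ at time $t$
\begin{itemize}
\item jumps to a uniformly chosen neighbor at rate $\kappa$,
\item splits into two particles at rate $\beta\eta(t,x)$,
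\item dies at rate $\delta$.
\end{itemize}
We write $P^\omega_{s,x}$ for the \emph{quenched} law of the process started by one particle at $x$ at time $s$, and set $P^\omega=P^\omega_{0,0}$. Let $S_t$ be the event that some particle is alive at time $t$, and let $S=\bigcap_{t>0}S_t$.

\medskip
\textbf{3. Quenched mean.} Let $X$ be a random walk with jump rate $\kappa$, and let $\mathbf{E}_{s,x}$ be its expectation given $X_s=x$. By the many-to-one formula, the $P^\omega_{s,x}$-expected number of particles at site $y$ at time $t$ is
\begin{equation}\label{eq:FK}
Z(s,x;t,y)=\mathbf{E}_{s,x}\Big[\exp\Big(\int_s^t\big(\beta\eta(r,X_r)-\delta\big)\,dr\Big);\,X_t=y\Big].
\end{equation}
Restricting $X$ to a set of paths in \eqref{eq:FK} counts the particles whose ancestral lines lie in that set. We abbreviate $Z_{s,t}=Z(s,0;t,0)$. Then $Z_{r,t}\ge Z_{r,s}Z_{s,t}$ for $r<s<t$, and $Z_{s,t}\ge e^{-(\kappa+\delta)(t-s)}$. By superadditivity, there is a number $\lambda$, not depending on $\delta$, such that
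\begin{equation}\label{eq:lambda}
\lambda-\delta=\lim_{n\to\infty}\frac1n\,\EE\log Z_{0,n}=\sup_{n\ge1}\frac1n\,\EE\log Z_{0,n}.
\end{equation}
This number is the \emph{quenched Lyapunov exponent}. It satisfies $\beta\rho<\lambda<\infty$; see \cite[Theorems 1 and 2]{GHM}, where finiteness is taken from \cite[Theorem 2]{KS}.

\subsection{Related models}

\subsubsection{Moving catalysts}
Kesten and Sidoravicius \cite{KS} work on $\Z^d$ and start from a translation-invariant population. They show that it becomes locally extinct when $\delta$ is large, and that it survives when $\beta$ is large and $\delta$ is small. The quenched mean solves the parabolic Anderson equation with potential $\beta\eta-\delta$. Its moments were analyzed by G\"artner and den Hollander \cite{GH}, and its almost sure growth by G\"artner, den Hollander and Maillard \cite{GHM} and by Erhard, den Hollander and Maillard \cite{EHM}. These three papers concern the mean rather than the particle system.

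\subsubsection{Environments with short memory}
For offspring laws that are i.i.d.\ in space and time, Comets and Yoshida \cite{CY} proved survival when the free energy of the associated polymer is positive, and extinction when it is negative. Extinction at zero free energy was proved in \cite{GM}, and in \cite{GJ} for a BRW among Poissonian disasters. Steif and Warfheimer \cite{SW} treated the contact process in an environment that is refreshed independently at each site.

The proofs in \cite{GM,GJ,SW} follow the block construction of Bezuidenhout and Grimmett \cite{BG}, in which the process is restarted from a place that it has reached. Among conserved catalysts, reaching a place gives information about the environment there for a long time afterwards. Our argument restarts the process only at deterministic space-time points.

\subsection{Main results}

\begin{theorem}[Survival criterion]\label{thm:main}
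If $\delta<\lambda$, then $P^\omega(S)>0$ for $\PP$-a.e.\ $\omega$. If $\delta\ge\lambda$, then $P^\omega(S)=0$ for $\PP$-a.e.\ $\omega$.
\end{theorem}

The second assertion follows from the next theorem, whose main case is $\delta=\lambda$.

\begin{theorem}[Survival probability at criticality]\label{thm:rate}
Let $\delta\ge\lambda$. There are constants $c,C>0$ such that
\begin{equation}\label{eq:annealed}
\EE\big[P^\omega(S_t)\big]\le C(\log t)^{-c},\qquad t\ge2,
\end{equation}
and such that $\PP$-a.s., for all large $t$,
\begin{equation}\label{eq:quenched}
P^\omega(S_t)\le\exp\big(-t^{(\log\log t)^{-C}}\big).
\end{equation}
\end{theorem}

\begin{corollary}[Continuity of the transition]\label{cor}
There are $c,C>0$, not depending on $\delta$, such that $\EE[P^\omega(S)]\le C|\log(\lambda-\delta)|^{-c}$ whenever $0<\lambda-\delta\le1/2$.
\end{corollary}

\begin{remark}
The bound \eqref{eq:quenched} is smaller than every power of $t$, whereas a critical binary branching process in a constant environment survives to time $t$ with probability of order $1/t$. We do not expect the rates in Theorem~\ref{thm:rate} to be sharp.

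Our proof uses that nearest-neighbor paths on $\Z$ cannot pass each other without meeting, and it does not settle the critical case for $d\ge2$. We also do not decide whether an infinite initial population becomes locally extinct at $\delta=\lambda$.
\end{remark}

\subsection{Further notation and outline}

The letters $c$ and $C$ denote positive constants that depend only on the parameters of the model and may vary between occurrences. The meaning of `large' also depends only on these parameters, except in almost sure statements. Intervals in space are understood to be intersected with $\Z$. We write $\omega\pm w$ for the environment with the trajectory $w$ added or removed. The transition kernel of a catalyst is $p_u(y-x)$, and we use throughout that
\begin{equation}\label{eq:heat}
\sup_x p_u(x)\le Cu^{-1/2},\qquad u>0.
\end{equation}

Section~\ref{sec:prep} contains three preparatory results: a growth lemma for superadditive arrays, a lower bound on $Z_{0,n}$ in terms of survival probabilities, and a variance bound. Section~\ref{sec:env} collects two properties of the environment. Survival for $\delta<\lambda$ is proved in Section~\ref{sec:surv}. In Section~\ref{sec:ext}, we prove Theorem~\ref{thm:rate} and Corollary~\ref{cor}.

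\section{Preparations}\label{sec:prep}

We need the following standard facts from \cite[Theorems 4.1, 4.4, 18.7 and 20.4]{LP}.

\begin{thma}[Poisson processes]
\begin{enumerate}
\item[(a)] (Mecke formula.) For measurable $f\ge0$ and $k\ge1$,
\[
\EE\sum f(w_1,\dots,w_k,\omega)=\rho^k\int\EE f(w_1,\dots,w_k,\omega+w_1+\dots+w_k)\,\nu(dw_1)\cdots\nu(dw_k),
\]
where the sum is over ordered $k$-tuples of distinct points of $\omega$.
\item[(b)] (Poincar\'e inequality.) If $F\in L^2(\PP)$, then $\Var F\le\rho\int\EE[(F(\omega+w)-F(\omega))^2]\,\nu(dw)$.
\item[(c)] (Harris inequality.) Two events that are both decreasing in $\omega$ are positively correlated.
\end{enumerate}
\end{thma}

\subsection{A growth lemma for superadditive arrays}

The next lemma needs neither independence nor integrability. Its proof adapts the binary search test for sortedness of Erg\"un et al.\ \cite{EKKRV}.

\begin{lemma}[Growth]\label{lem:growth}
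Let $M\ge2$ be an integer. Let $Y(i,j)$, $0\le i<j\le M$, be real random variables with $Y(i,k)\ge Y(i,j)+Y(j,k)$ for $i<j<k$. If $\PP(Y(i,j)<1)\le\varepsilon$ for all $i<j$, then
\[
\PP\big(Y(0,M)<M^{4/5}/8\big)\le84\varepsilon.
\]
\end{lemma}

\begin{proof}
Choose $K\ge0$ with $2^{K+1}\le M<2^{K+2}$, and let $I$ be the set of the $2^K$ odd integers in $(0,2^{K+1})$. Binary search identifies $i\in I$ by comparing it with $K$ even pivots. The first pivot is $v_1=2^K$, and $v_{k+1}=v_k\pm2^{K-k}$ according as $i>v_k$ or $i<v_k$. Call step $k$ \emph{faulty} for $i$ if $Y(i\wedge v_k,i\vee v_k)<1$.

Call $i$ \emph{regular} if $Y(0,i)\ge1$, $Y(i,M)\ge1$, and at most $K/40$ steps are faulty for $i$. The pivots of a given $i$ are deterministic. So, by Markov's inequality, $i$ fails to be regular with probability at most $2\varepsilon+40\varepsilon$. A second application of Markov's inequality shows that, with probability at least $1-84\varepsilon$, at least half of the elements of $I$ are regular. We work on this event.

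Set $f(j)=\lfloor Y(0,j)\rfloor$. If step $k$ is not faulty for $i$, then by superadditivity $i>v_k$ holds if and only if $f(i)>f(v_k)$. Let $E(i)$ be the set of steps at which this equivalence fails. Given the function $f$, we can recover $i$ from the pair $(f(i),E(i))$: run the search by comparing values of $f$, and reverse the answers at the steps in $E(i)$.

For regular $i$ we have $1\le f(i)\le Y(0,M)$ and $|E(i)|\le K/40$. The binary entropy of $1/40$ is less than $1/5$, so at most $2^{K/5}$ subsets of $\{1,\dots,K\}$ have size at most $K/40$. Hence $2^{K-1}\le Y(0,M)\,2^{K/5}$, which gives $Y(0,M)\ge\frac12(M/4)^{4/5}\ge M^{4/5}/8$.
\end{proof}

\subsection{Crossing of ancestral lines}

The first step of the following proof is the square-root trick of Cox and Durrett \cite{CD}, which is also used in \cite{BG}.

\begin{proposition}[From survival to return]\label{prop:cross}
For all integers $n\ge1$ and all $a>0$,
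\[
\PP\Big(Z_{0,n+1}<\frac{a^2e^{-2(\kappa+\delta)}}{4n}\Big)\le2\,\PP\big(P^\omega(S_n)<a\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $q^+$ and $q^-$ be the $P^\omega$-probabilities that at time $n$ there is a particle in $[0,\infty)$ and in $(-\infty,0]$, respectively. Adding a catalyst only adds splitting events, so $q^+$ and $q^-$ are increasing in $\omega$. They have the same law, and $q^++q^-\ge P^\omega(S_n)$. By the Harris inequality,
\begin{equation}\label{eq:sqrt}
\PP(q^+<a/2)^2\le\PP(q^+<a/2,\ q^-<a/2)\le\PP\big(P^\omega(S_n)<a\big).
\end{equation}
Define $\check q^+$ in the same way as $q^+$, but for the reversed field $\check\eta(s,x)=\eta(n+1-s,x)$. It has the same law as $q^+$. In view of \eqref{eq:sqrt}, it suffices to show that
\begin{equation}\label{eq:qq}
q^+\check q^+\le ne^{2(\kappa+\delta)}Z_{0,n+1}.
\end{equation}

Fix $\omega$, and run two independent BRWs from the origin, one in $\eta$ and one in $\check\eta$. With probability $q^+\check q^+$, they have ancestral lines $\gamma$ and $\check\gamma$ on $[0,n]$ with $\gamma(n)\ge0$ and $\check\gamma(n)\ge0$. In that case, $\Delta(k)=\gamma(k)-\check\gamma(n-k)$ satisfies $\Delta(0)\le0\le\Delta(n)$. So there is $k\in\{0,\dots,n-1\}$ with $\Delta(k)\le0\le\Delta(k+1)$. The range of $\gamma$ over $[k,k+1]$ and the range of $\check\gamma$ over $[n-k-1,n-k]$ are intervals of $\Z$. By the choice of $k$, neither lies strictly to the left of the other. Hence they share a site $x$.

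Suppose that the first BRW visits $x$ during $[k,k+1]$. Follow a particle present at the first visit, choosing one offspring at each split. With conditional probability at least $e^{-(\kappa+\delta)}$, this line neither jumps nor dies before time $k+1$. The probability of such a visit is therefore at most $e^{\kappa+\delta}Z(0,0;k+1,x)$.

By the reversibility of $X$, the mean number of particles of the second BRW at $x$ at time $n-k$ is $Z(k+1,x;n+1,0)$. So the second BRW visits $x$ during $[n-k-1,n-k]$ with probability at most $e^{\kappa+\delta}Z(k+1,x;n+1,0)$. By independence and the union bound,
\[
q^+\check q^+\le e^{2(\kappa+\delta)}\sum_{k=0}^{n-1}\sum_{x\in\Z}Z(0,0;k+1,x)\,Z(k+1,x;n+1,0).
\]
Each inner sum equals $Z_{0,n+1}$, which proves \eqref{eq:qq}.
\end{proof}

\subsection{A variance bound}

Let $Z^\square_{0,n}$ be defined as $Z_{0,n}$, but with $X$ restricted to stay in $[-n^2,n^2]$. A path of $X$ could follow a single catalyst for a long time, so the Poincar\'e inequality does not give a useful bound directly. We use that the identities of the catalysts cannot be read from $\eta$.

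\begin{proposition}[Variance]\label{prop:var}
For all large $n$, $\Var(\log Z^\square_{0,n})\le Cn^{3/2}(\log n)^2$.
\end{proposition}

\begin{proof}
Set $F=\log Z^\square_{0,n}$, and let $\eta^*$ be the maximum of $\eta$ over $[0,n]\times[-n^2,n^2]$. The number of catalysts that visit a given site during a given unit time interval is Poisson with mean at most $\rho(1+D)$. It follows that
\begin{equation}\label{eq:tail}
\PP\Big(\sup_{k\le s\le k+1}\eta(s,x)\ge y\Big)\le Ce^{-y},\qquad k\ge0,\ x\in\Z,\ y\ge0.
\end{equation}
Thus $\EE[(\eta^*)^2]\le C(\log n)^2$. Since $-(\kappa+\delta)n\le F\le\beta n\eta^*$, we have $F\in L^2(\PP)$.

Let $Q_\omega$ be the probability measure on paths obtained by normalizing the weights in $Z^\square_{0,n}$. It depends on $\omega$ only through $\eta$. We write $Q_\omega[\,\cdot\,]$ for its expectation. Put $\mathcal{L}(w,X)=\int_0^n\one\{X_s=w(s)\}\,ds$. For $w\in\omega$, Jensen's inequality gives
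\[
0\le F(\omega)-F(\omega-w)=-\log Q_\omega\big[e^{-\beta\mathcal{L}(w,X)}\big]\le\beta\,Q_\omega[\mathcal{L}(w,X)].
\]
By the Poincar\'e inequality, the Mecke formula and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:poinc}
\Var F\le\beta^2\,\EE\sum_{w\in\omega}Q_\omega\big[\mathcal{L}(w,X)^2\big]=2\beta^2\iint_{0<s<t<n}J(s,t)\,ds\,dt,
\end{equation}
where
\[
J(s,t)=\EE\sum_{w\in\omega}Q_\omega\big(X_s=w(s),\,X_t=w(t)\big).
\]
Clearly $J(s,t)\le\EE\eta^*\le C\log n$. We improve this bound when $u:=t-s\ge n^{1/4}$.

Let $N(w)$ be the number of other catalysts that meet $w$ during $[s,t]$. We claim that
\begin{equation}\label{eq:switch}
\EE\sum_{w\in\omega}N(w)\,Q_\omega\big(X_s=w(s),\,X_t=w(t)\big)\le\EE[(\eta^*)^2].
\end{equation}
Let $\mathcal{M}$ be the set of pairs of trajectories that meet during $[s,t]$. By the Mecke formula, the left-hand side of \eqref{eq:switch} equals
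\[
\rho^2\int_{\mathcal{M}}\EE\,Q_{\omega+w+w'}\big(X_s=w(s),\,X_t=w(t)\big)\,\nu(dw)\,\nu(dw').
\]
For $(w,w')\in\mathcal{M}$, exchange the two trajectories after their first meeting in $[s,t]$, and call the result $(v,v')$. By the strong Markov property, this map preserves $\nu\otimes\nu$ on $\mathcal{M}$. It does not change the occupation numbers, so $Q_{\omega+w+w'}=Q_{\omega+v+v'}$. Moreover, $w(s)=v(s)$ and $w(t)=v'(t)$. Using the Mecke formula again, we see that the last display is at most
\[
\EE\sum_{v,v'\in\omega}Q_\omega\big(X_s=v(s),\,X_t=v'(t)\big)=\EE\,Q_\omega\big[\eta(s,X_s)\,\eta(t,X_t)\big].
\]
This proves \eqref{eq:switch}.

It remains to bound $N(w)$ from below. Fix a trajectory $w$, and let $H(w')$ be the time that $w'$ spends together with $w$ during $[s,t]$. Then $\int H\,d\nu=u$, and $\int H^2\,d\nu\le Cu^{3/2}$ by \eqref{eq:heat}. The Cauchy--Schwarz inequality gives $\nu(H>0)\ge c\sqrt u$, uniformly in $w$. By the Mecke formula and the lower tail of the Poisson distribution, after decreasing $c$,
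\[
\EE\,\#\{w\in\omega:|w(s)|\le n^2,\ N(w)<c\sqrt u\}\le\rho(2n^2+1)e^{-c\sqrt u}\le\frac1n
\]
for $u\ge n^{1/4}$ and large $n$. Only catalysts with $|w(s)|\le n^2$ contribute to $J(s,t)$. Together with \eqref{eq:switch}, this yields
\[
J(s,t)\le n^{-1}+Cu^{-1/2}(\log n)^2,\qquad u\ge n^{1/4}.
\]
We insert the two bounds on $J$ into \eqref{eq:poinc} to complete the proof.
\end{proof}

\section{Typical environments}\label{sec:env}

\subsection{Confinement}

For integers $n\ge2$, define
\[
G_n=\big\{\eta(s,x)\le\log^2(n+|x|)\text{ for all }s\in[0,n]\text{ and }x\in\Z\big\}.
\]
By \eqref{eq:tail} and the union bound, $\PP(G_n^c)$ decays faster than every power of $n$.

\begin{lemma}[Confinement]\label{lem:conf}
Let $n$ be large and $R\ge n^{1.05}$. On $G_n$,
\[
\mathbf{E}_{0,0}\Big[\exp\Big(\beta\int_0^n\eta(s,X_s)\,ds\Big);\ \sup_{s\le n}|X_s|>R\Big]\le e^{-n}.
\]
Moreover, on $G_n$ the $P^\omega$-probability that some particle leaves $[-R,R]$ by time $n$ is at most $e^{-n}$.
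\end{lemma}

\begin{proof}
A path that leaves $[-R,R]$ makes $j>R$ jumps. The probability of exactly $j$ jumps is at most $(e\kappa n/j)^j\le e^{-3j}$. On $G_n$, the exponent for such a path is at most $\beta n\log^2(n+j)\le j$. Summing over $j>R$ gives the first claim.

For the second claim, dominate the BRW by the one with $\delta=0$. In the latter process, a particle that leaves $[-R,R]$ has a descendant at time $n$. Now apply Markov's inequality and the first claim.
\end{proof}

Almost surely, $G_n$ holds for all large $n$. The same estimate therefore shows that the quenched mean population is finite at all times, so the BRW does not explode.

\subsection{Mixing}

\begin{lemma}[Mixing]\label{lem:mix}
Let $R\ge1$ be an integer and let $u\ge1$. Suppose that the event $A$ is determined by $\eta$ on $[0,R]\times[-R,R]$, and that the event $B$ is determined by $\eta$ on $[R+u,\infty)\times\Z$. Then
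\[
|\PP(A\cap B)-\PP(A)\PP(B)|\le CR^2u^{-1/4}.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_1+\omega_2$, where $\omega_1$ consists of the catalysts that visit $[-R,R]$ during $[0,R]$. The two parts are independent. The number $N$ of points of $\omega_1$ has mean at most $CR^2$. Let $\mathcal{F}$ be the $\sigma$-algebra generated by the trajectories of $\omega_1$ up to time $R$, so that $A\in\mathcal{F}$.

At time $R+u$, the positions of $\omega_2$ form a Poisson process on $\Z$. By \eqref{eq:heat}, its intensity satisfies $g(x)\ge\rho-CR^2u^{-1/2}$. We may assume that $g\ge\rho/2$, since otherwise the claimed bound is trivial.

Add to this process an independent point with law $p_u(\cdot-z)$. By the Mecke formula, the new law has density $\sum_yp_u(y-z)/g(y)$ with respect to the old one, the sum being over the points $y$ of the configuration. The variance of this density is $\sum_{x}p_u(x-z)^2/g(x)\le Cu^{-1/2}$. So the two laws are within $Cu^{-1/4}$ in total variation.

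Given $\mathcal{F}$, the catalysts of $\omega_1$ contribute $N$ independent points of this kind. By the triangle inequality, the conditional law of $\eta(R+u,\cdot)$ is within $CNu^{-1/4}$ of a fixed law. By the Markov property, there is a number $c_B$ with $|\PP(B\mid\mathcal{F})-c_B|\le CNu^{-1/4}$. Taking expectations with and without the factor $\one_A$ proves the lemma.
\end{proof}

Approximating arbitrary events by local ones, we see that $\eta$ is mixing in time. In particular, it is ergodic under the time shift by any $n\ge1$.

\section{Proof of survival}\label{sec:surv}

Let $\delta<\lambda$. We use an embedded branching process in a random environment \cite{AK}, as in \cite{CY,GJ}. By \eqref{eq:lambda}, there is $n$ with $\EE\log Z_{0,n}>0$.

Start one particle at the origin at time $kn$, and let $\xi_k$ be the number of its descendants at the origin at time $(k+1)n$. For an integer $K\ge1$, let $\mu_k$ be the quenched mean of $\xi_k\wedge K$. Then $e^{-(\kappa+\delta)n}\le\mu_k\le K$, and $\mu_0\uparrow Z_{0,n}$ as $K\to\infty$. By monotone convergence, we may fix $K$ so that $\EE\log\mu_0>0$. By the ergodic theorem, $\Pi_k=\mu_0\cdots\mu_{k-1}$ grows exponentially for $\PP$-a.e.\ $\omega$.

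Given $\omega$, the BRW contains a branching process $(A_k)$ with $A_0=1$, whose offspring law in generation $k$ is that of $\xi_k\wedge K$. The martingale $W_k=A_k/\Pi_k$ satisfies
\[
E^\omega\big[(W_{k+1}-W_k)^2\big]\le\frac{K^2}{\mu_k^2\,\Pi_k}.
\]
The right-hand side is a.s.\ summable. So $(W_k)$ is bounded in $L^2(P^\omega)$, and its limit has mean one. Hence $P^\omega(S)>0$, which is the first assertion of Theorem~\ref{thm:main}. \qed

\section{Proof of extinction}\label{sec:ext}

Throughout this section, except in the proof of Corollary~\ref{cor}, we assume that $\delta\ge\lambda$. By \eqref{eq:lambda},
\begin{equation}\label{eq:nonpos}
\EE\log Z_{0,n}\le0\qquad\text{for all }n\ge1.
\end{equation}
We first show that every sufficiently wide range of time scales contains one at which survival is very unlikely, on a set of environments whose probability is bounded below. We then show that these trials are almost independent.

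\subsection{The bootstrap argument}

Set $\varepsilon_0=10^{-12}$.

\begin{proposition}[Unfavorable time scales]\label{prop:scale}
For every large integer $n$, there is an integer $\ell\in[n,n^{50}]$ such that
\[
\PP\big(P^\omega(S_\ell)<e^{-\ell^{1/5}}\big)\ge\varepsilon_0.
\]
\end{proposition}

\begin{proof}
Let $n$ be large, and suppose that no such $\ell$ exists. We will show in succession that, outside events of small probability,
\begin{enumerate}
\item[(1)] $\log Z_{0,\ell}\ge-3\ell^{1/5}$ for each fixed $\ell\in[n+1,n^{50}]$,
\item[(2)] $\log Z_{0,L}\ge1$ for each fixed $L\in[n^3,n^{50}]$,
\item[(3)] $\log Z_{0,T}$ at $T=n^{50}$ is larger than \eqref{eq:nonpos} and Proposition~\ref{prop:var} allow.
\end{enumerate}

\medskip
\noindent\textbf{Part 1: Returning at a small cost.}
Put $\varepsilon_1=2\sqrt{\varepsilon_0}$. We apply Proposition~\ref{prop:cross} at time $\ell-1$ with $a=\exp(-(\ell-1)^{1/5})$. This gives
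\begin{equation}\label{eq:part1}
\PP\big(\log Z_{0,\ell}<-3\ell^{1/5}\big)\le\varepsilon_1\qquad\text{for all integers }\ell\in[n+1,n^{50}].
\end{equation}

\medskip
\noindent\textbf{Part 2: Turning the cost into a gain.}
Fix an integer $L\in[n^3,n^{50}]$, and set
\[
m=\lfloor L^{0.47}\rfloor,\qquad b=L^{-0.26},\qquad h=L^{-0.255},\qquad\Lambda=[-\sqrt L,\sqrt L].
\]
Note that $m\ge n+1$ and $m^{1.05}\le\sqrt L$. We first give the paths an artificial reward at rate $b$ in $\Lambda$. We then replace the reward by extra catalysts of density $h$, which are too few to be detected. Such undetectable perturbations are a standard tool for lower bounds on fluctuations \cite{NP,Ch}.

Let $Z^b_{s,t}$ be defined as $Z_{s,t}$, with $b\one\{X_r\in\Lambda\}$ added to the integrand in \eqref{eq:FK}. Then $\log Z^b_{s,t}$ is superadditive and stationary in time, and $Z^b_{s,t}\ge Z_{s,t}$. On $G_m$, Lemma~\ref{lem:conf} shows that the paths leaving $\Lambda$ contribute at most $e^{-m}$ to $Z_{0,m}$. So on $G_m$, for every integer $\ell\in[2m,L]$,
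\[
Z^b_{0,\ell}\ge e^{bm}\big(Z_{0,m}-e^{-m}\big)Z_{m,\ell}.
\]
We apply \eqref{eq:part1} to both $Z_{0,m}$ and $Z_{m,\ell}$. Outside an event of probability at most $2\varepsilon_1+\PP(G_m^c)\le3\varepsilon_1$,
\[
\log Z^b_{0,\ell}\ge bm-7L^{1/5}\ge bm/2,
\]
where we used that $bm$ is of order $L^{0.21}$.

Let $M=\lfloor L/(2m)\rfloor$. Set $t_i=2mi$ for $0\le i<M$, and $t_M=L$. All differences $t_j-t_i$ with $i<j$ lie in $[2m,L]$. Hence Lemma~\ref{lem:growth} applies to $Y(i,j)=(2/(bm))\log Z^b_{t_i,t_j}$ with $\varepsilon=3\varepsilon_1$. Since $mM^{4/5}$ is of order $L^{0.894}$, we obtain
\begin{equation}\label{eq:reward}
\PP\big(\log Z^b_{0,L}<2bL^{0.89}\big)\le252\,\varepsilon_1.
\end{equation}

Now let $\Lambda'$ be the set of sites within distance $(1+\sqrt{2D})\sqrt L$ of the origin. Let $\omega'$ be an independent Poisson process whose intensity is $h\nu$ restricted to $\{w(0)\in\Lambda'\}$. The law of $\omega+\omega'$ has density
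\[
e^{-h|\Lambda'|}(1+h/\rho)^{\sum_{x\in\Lambda'}\eta(0,x)}
\]
with respect to $\PP$. The second moment of this density is $\exp(h^2|\Lambda'|/\rho)\le\exp(CL^{-0.01})$. Therefore the total variation distance between the laws of $\omega+\omega'$ and $\omega$ is $o(1)$ as $L\to\infty$.

Let $Q$ be the probability measure on paths obtained by normalizing the weights in $Z^b_{0,L}(\omega)$. It depends only on $\omega$. Define
\[
\phi(s,y)=Q(X_s=y)\one\{y\in\Lambda\},\qquad\tau=\int_0^L\sum_y\phi(s,y)\,ds,\qquad V=\sum_{w\in\omega'}\int_0^L\phi(s,w(s))\,ds.
\]
Thus $\tau$ is the $Q$-mean time spent in $\Lambda$, and $V$ is the $Q$-mean collision time with $\omega'$ inside $\Lambda$. Jensen's inequality under $Q$ gives
\begin{equation}\label{eq:jensen}
\log Z_{0,L}(\omega+\omega')\ge\log Z^b_{0,L}(\omega)-b\tau+\beta V.
\end{equation}

For $y\in\Lambda$ and $s\le L$, a catalyst started at $y$ is in $\Lambda'$ at time $s$ with probability at least $1/2$, by Chebyshev's inequality. By symmetry of $p_s$, the mean number of catalysts of $\omega'$ at $(s,y)$ is then at least $h/2$. Hence $\EE[V\mid\omega]\ge h\tau/2$. On the other hand, \eqref{eq:heat} and $\sum_{y'}\phi(s',y')\le1$ give
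\[
\Var(V\mid\omega)\le2h\iint_{0<s<s'<L}\sum_{y,y'}\phi(s,y)\,p_{s'-s}(y'-y)\,\phi(s',y')\,ds\,ds'\le Ch\tau\sqrt L.
\]

Fix $\omega$ with $\log Z^b_{0,L}\ge2bL^{0.89}$. If $\tau\le L^{0.89}$, then the right-hand side of \eqref{eq:jensen} is at least $bL^{0.89}\ge1$. If $\tau>L^{0.89}$, then by Chebyshev's inequality
\[
\PP(V<h\tau/4\mid\omega)\le\frac{C\sqrt L}{h\tau}\le CL^{-0.135}.
\]
When $V\ge h\tau/4$, we have $\beta V\ge b\tau$ because $b/h\to0$, and the right-hand side of \eqref{eq:jensen} is again at least $1$. We combine this with \eqref{eq:reward} and the total variation estimate to conclude that
\begin{equation}\label{eq:part2}
\PP\big(\log Z_{0,L}<1\big)\le300\,\varepsilon_1\qquad\text{for all integers }L\in[n^3,n^{50}].
\end{equation}

\medskip
\noindent\textbf{Part 3: Exceeding the fluctuations.}
Let $T=n^{50}$. By \eqref{eq:part2} and stationarity, Lemma~\ref{lem:growth} applies with $M=n^{47}$, $Y(i,j)=\log Z_{in^3,jn^3}$ and $\varepsilon=300\,\varepsilon_1$. Thus
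\[
\PP\big(\log Z_{0,T}\ge n^{37.6}/8\big)\ge1-84\cdot300\,\varepsilon_1>0.9.
\]
On $G_T$, Lemma~\ref{lem:conf} gives $Z^\square_{0,T}\ge Z_{0,T}-e^{-T}$. Therefore
\begin{equation}\label{eq:part3}
\PP\big(\log Z^\square_{0,T}\ge n^{37.6}/9\big)\ge\frac12.
\end{equation}
However, $\EE\log Z^\square_{0,T}\le0$ by \eqref{eq:nonpos}. By Proposition~\ref{prop:var} and Chebyshev's inequality, the probability in \eqref{eq:part3} is at most
\[
\frac{Cn^{75}(\log n)^2}{n^{75.2}}.
\]
This is a contradiction for large $n$.
\end{proof}

\subsection{Passing to all times}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We first replace the event in Proposition~\ref{prop:scale} by a local event that ignores early times. For a large integer $\ell$, put $m=\lfloor\ell^{1/20}\rfloor$. Let $U_\ell$ be the maximum over $|x|\le m^2$ of the $P^\omega_{m,x}$-probability that some ancestral line stays in $[-\ell^2,\ell^2]$ and is alive at time $\ell$. The event
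\[
B_\ell=\big\{U_\ell\le\exp(-\ell^{1/5}/2)\big\}
\]
is determined by $\eta$ on $[m,\ell]\times[-\ell^2,\ell^2]$.

Let $|x|\le m^2$. In any environment, the probability that a given line of descent from the origin is alive at $x$ at time $m$ is at least
\[
e^{-(\kappa+\delta)m}\,\frac{(\kappa m/2)^{|x|}}{|x|!}\ge e^{-m^3}.
\]
Hence $P^\omega(S_\ell)\ge e^{-m^3}U_\ell$. Since $m^3\le\ell^{1/5}/2$, it follows that
\begin{equation}\label{eq:incl}
\big\{P^\omega(S_\ell)<e^{-\ell^{1/5}}\big\}\subseteq B_\ell.
\end{equation}

Conversely, consider an environment in $G_m\cap G_\ell$. By Lemma~\ref{lem:conf}, outside an event of $P^\omega$-probability at most $2e^{-m}$, no particle leaves $[-m^2,m^2]$ by time $m$ and none leaves $[-\ell^2,\ell^2]$ by time $\ell$. The mean number of particles at time $m$ whose ancestral lines stay in $[-m^2,m^2]$ is at most $\exp(\beta m\log^2(m+m^2))\le e^{m^2}$. So, on $B_\ell\cap G_m\cap G_\ell$,
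\begin{equation}\label{eq:lethal}
P^\omega(S_\ell)\le2e^{-m}+e^{m^2}U_\ell\le\exp\big(-\ell^{1/21}\big).
\end{equation}
Note also that $\PP((G_m\cap G_\ell)^c)\le1/\ell$ for large $\ell$.

Fix a large integer $n_0$, let $\chi=20000$, and set $n_{k+1}=n_k^{\chi}$. By Proposition~\ref{prop:scale} and \eqref{eq:incl}, there are deterministic integers $\ell_k\in[n_k,n_k^{50}]$ with $\PP(B_{\ell_k})\ge\varepsilon_0$. The events $B_{\ell_i}$ with $i<k$ are determined by $\eta$ on $[0,R]\times[-R,R]$, where $R=n_{k-1}^{100}$. The event $B_{\ell_k}$ is determined by $\eta$ at times at least $n_{k-1}^{1000}$.

For $j\le k$, let $\pi_{j,k}$ be the probability that none of $B_{\ell_j},\dots,B_{\ell_k}$ occurs. For $k>j$, Lemma~\ref{lem:mix} gives
\[
\pi_{j,k}\le(1-\varepsilon_0)\,\pi_{j,k-1}+Cn_{k-1}^{-50}.
\]
Since $\sum_i(1-\varepsilon_0)^{-i}n_{i-1}^{-50}<\infty$, iteration yields $\pi_{j,k}\le Ce^{-\varepsilon_0(k-j)}$. We combine this with \eqref{eq:lethal}, and use that $P^\omega(S_t)$ is nonincreasing in $t$ and that $\ell_k\le n_{k+1}$. For all $0\le j\le k$, we obtain
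\begin{equation}\label{eq:final}
\PP\Big(P^\omega(S_{n_{k+1}})>\exp\big(-n_j^{1/21}\big)\Big)\le Ce^{-\varepsilon_0(k-j)}+\frac{C}{n_j}.
\end{equation}

Given a large $t$, choose $k$ with $n_{k+1}\le t<n_{k+2}$. Then $c\log\log t\le k\le C\log\log t$. Taking $j=\lceil k/2\rceil$ in \eqref{eq:final}, we get $\EE[P^\omega(S_t)]\le Ce^{-ck}$. This is \eqref{eq:annealed}.

Next, take $j=k-\lceil2\varepsilon_0^{-1}\log k\rceil$. The right-hand side of \eqref{eq:final} is then summable in $k$. By the Borel--Cantelli lemma, $\PP$-a.s.\ we have $P^\omega(S_t)\le\exp(-n_j^{1/21})$ for all large $t$. Finally,
\[
\log n_j=\chi^{\,j-k-2}\log n_{k+2}\ge(\log\log t)^{-C}\log t,
\]
and \eqref{eq:quenched} follows after increasing $C$.
\end{proof}

Letting $t\to\infty$ in \eqref{eq:annealed} gives $\EE[P^\omega(S)]=0$ for $\delta\ge\lambda$. This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
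Let $\delta<\lambda$, and indicate the death rate by a subscript. The process with death rate $\lambda$ is obtained from the one with death rate $\delta$ by independent killing at rate $\lambda-\delta$. A given ancestral line escapes this killing up to time $t$ with probability $e^{-(\lambda-\delta)t}$. Hence
\[
P^\omega_\delta(S)\le P^\omega_\delta(S_t)\le e^{(\lambda-\delta)t}P^\omega_\lambda(S_t).
\]
Take $t=1/(\lambda-\delta)$, and apply \eqref{eq:annealed} with death rate $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} K.~B. Athreya and S. Karlin. On branching processes with random environments I: Extinction probabilities. \emph{Ann. Math. Statist.} 42 (1971), 1499--1520.

\bibitem{BG} C. Bezuidenhout and G. Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990), 1462--1482.

\bibitem{Ch} S. Chatterjee. A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.} 47 (2019), 2140--2171.

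\bibitem{CY} F. Comets and N. Yoshida. Branching random walks in space-time random environment: survival probability, global and local growth rates. \emph{J. Theoret. Probab.} 24 (2011), 657--687.

\bibitem{CD} J.~T. Cox and R. Durrett. Limit theorems for the spread of epidemics and forest fires. \emph{Stochastic Process. Appl.} 30 (1988), 171--191.

\bibitem{EKKRV} F. Erg\"un, S. Kannan, S.~R. Kumar, R. Rubinfeld and M. Viswanathan. Spot-checkers. \emph{J. Comput. System Sci.} 60 (2000), 717--751.

\bibitem{EHM} D. Erhard, F. den Hollander and G. Maillard. The parabolic Anderson model in a dynamic random environment: basic properties of the quenched Lyapunov exponent. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 1231--1275.

\bibitem{GJ} N. Gantert and S. Junk. A branching random walk among disasters. \emph{Electron. J. Probab.} 22 (2017), no.~67.

\bibitem{GM} O. Garet and R. Marchand. The critical branching random walk in a random environment dies out. \emph{Electron. Commun. Probab.} 18 (2013), no.~9.

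\bibitem{GH} J. G\"artner and F. den Hollander. Intermittency in a catalytic random medium. \emph{Ann. Probab.} 34 (2006), 2219--2287.

\bibitem{GHM} J. G\"artner, F. den Hollander and G. Maillard. Quenched Lyapunov exponent for the parabolic Anderson model in a dynamic random environment. In \emph{Probability in Complex Physical Systems}, Springer, 2012, 159--193.

\bibitem{KS} H. Kesten and V. Sidoravicius. Branching random walk with catalysts. \emph{Electron. J. Probab.} 8 (2003), no.~5, 1--51.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{NP} C.~M. Newman and M.~S.~T. Piza. Divergence of shape fluctuations in two dimensions. \emph{Ann. Probab.} 23 (1995), 977--1005.

\bibitem{SLBS} N.~M. Shnerb, Y. Louzoun, E. Bettelheim and S. Solomon. The importance of being discrete: life always wins on the surface. \emph{Proc. Natl. Acad. Sci. USA} 97 (2000), 10322--10324.

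\bibitem{SW} J.~E. Steif and M. Warfheimer. The critical contact process in a randomly evolving environment dies out. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 4 (2008), 337--357.

\end{thebibliography}

\end{document}
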